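\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{A simpler deterministic near-linear time approximation scheme\\
for geometric transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, $d$ constant, with real supplies that sum to zero, the geometric
transportation problem asks for the cheapest way to move the positive supplies onto the negative
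ones. Fox and Lu proved that a $(1+\eps)$-approximate transportation map can be found
deterministically in $O(n\eps^{-(d+2)}\log^5 n\log\log n)$ time, for any spread and any supplies,
and that the map can be made integral when the supplies are integral. We give a short proof of their
theorem, which also saves a factor of $\log n$. The proof deals with unbounded spread by giving
length zero, at each scale, to the very short gaps between consecutive coordinates. It needs no
custom quadtree, no recursive contraction of point sets, no external flow solver, and no dynamic
trees. Apart from textbook tools, the one result it quotes is the classical construction of sparse
Euclidean spanners.
\end{abstract}

\section{Introduction}

Fix a dimension $d$. The input to the \EMPH{geometric transportation problem} is a set
$P\subset\R^d$ of $n$ points with \EMPH{supplies} $\mu:P\to\R$ summing to zero. Write $P^+$ and
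$P^-$ for the points of positive and negative supply. A \EMPH{transportation map} is a function
$\tau:P^+\times P^-\to\R_{\ge0}$ under which every $p\in P^+$ sends $\sum_q\tau(p,q)=\mu(p)$ units
and every $q\in P^-$ receives $\sum_p\tau(p,q)=-\mu(q)$ units. Its cost is
$\cost(\tau)=\sum_{p,q}\tau(p,q)\|p-q\|$, where $\|\cdot\|$ is the Euclidean norm. The least
possible cost, denoted $\cost^*$, is known as the \EMPH{earth mover's distance}. When all supplies
are $\pm1$ and $\tau$ must be integral, we obtain \EMPH{geometric bipartite matching}.

Orlin's minimum cost flow algorithm~\cite{Orl} solves the problem exactly in roughly cubic time.
Khesin, Nikolov, and Paramonov~\cite{KNP} used Sherman's preconditioning framework~\cite{She} to
obtain a randomized $(1+\eps)$-approximation in time near-linear in $n$ and polylogarithmic in the
\EMPH{spread} of $P$, the ratio of its largest and smallest distances. Fox and Lu~\cite{FL22}
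removed the dependence on the spread. After Agarwal, Chang, Raghvendra, and Xiao~\cite{ACRX} found a
deterministic near-linear time scheme for matching, Fox and Lu~\cite{FL23} found one for
transportation, with running time $O(n\eps^{-(d+2)}\log^5 n\log\log n)$. That is the theorem we
prove here.

Two other papers offer simpler routes to related statements. Agarwal, Raghvendra, Shirzadian, and
Yao~\cite{ARSY} combine a greedy algorithm with Zuzic's boosting framework~\cite{Zuz}; their scheme
is randomized and assumes polynomial spread. Fox~\cite{Fox} gives a deterministic scheme for
uncapacitated minimum cost flow in any undirected graph with positive edge costs, built from
Thorup--Zwick distance oracles on a sequence of graph minors. It can be run on a spanner of $P$.
However, it boosts an $O(\log^3 n)$-approximation, which costs a factor of $\log^6 n$ in the time
bound, and its output is a flow that must still be turned into an integral map.

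\subsection{Our results}

We give a self-contained proof of the theorem of Fox and Lu, including its integrality guarantee.
For $0<\eps\le1$, our algorithm runs in time
\[
  O\bigl(n\,(\eps^{-d}+\log n)(\eps^{-2}+\log\log n)\log^3 n\bigr)
  \;\subseteq\; O\bigl(n\,\eps^{-(d+2)}\log^4 n\log\log n\bigr);
\]
see Theorem~\ref{thm:main}. We work in the real RAM with arithmetic, comparisons, and square roots.
No floor function is needed. The only data structures are lists, heaps, and an array with prefix
sums.

\subsection{Technical overview}

We keep the outline of~\cite{KNP,FL22,FL23}: find a linear rule that routes any supplies within a
logarithmic factor of optimal, boost it to a nearly optimal flow using a spanner, and convert the
flow to a map. The savings come from how these steps are carried out.

\subsubsection*{Unbounded spread}

The rule moves each point through coarser and coarser randomly shifted grids. It is made
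deterministic by averaging over the shift, as in~\cite{ASZ,FL23}. Unbounded spread causes two
difficulties.

First, two points at distance $\ell$ pay about $\ell$ at every scale above $\ell$, and there may be
too many such scales. Fox and Lu forbid grid lines from passing close to points, building on the
moats of~\cite{AFPVX,FL22}. To implement this they use a warped quadtree, persistent search trees,
a forest of ``blobs'', and tables of legal shifts. We get the same effect from one formula. At scale
$s$, we collapse every gap between consecutive coordinates that is shorter than about $s/n$, and we
place an ordinary grid on what remains. This is a one-dimensional relative of the edge contractions
in~\cite{Fox}. On a line, collapsing is explicit and never increases a distance.

Second, a point may move at $\Omega(n)$ scales, so the rule is too large to write down. Earlier
solutions aggregate points along a hierarchy of clusters~\cite{FL23,Fox}. We instead store the rule
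only for the $n-1$ edges of a minimum spanning tree, and extend it by linearity. For one tree edge,
the large scales cancel exactly and the small scales are negligible, so only $O(\log n)$ scales
remain.

\subsubsection*{Boosting and recovery}

The boosting step is the multiplicative weights method~\cite{AHK}, applied as in
Zuzic~\cite{Zuz}. We include the proof, which is short because our rule produces actual flows.

To recover a map, Fox and Lu cancel cycles with dynamic trees and then shortcut vertices in
topological order with prefix split trees. We observe that the naive shortcutting procedure is
already fast if it always picks a vertex of minimum degree. The counting resembles that in the
approximate Gaussian elimination of Kyng and Sachdeva~\cite{KS}. Cycle canceling is then needed only
for integrality. It is known how to do it with dynamic trees~\cite{ST,KP}; we use a short recursion
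in the spirit of Eppstein's offline minimum spanning tree algorithm~\cite{Epp}.

\subsection{Organization}

Section~\ref{sec:flows} introduces flows and the spanner. Section~\ref{sec:routing} builds the
routing rule, and Section~\ref{sec:boost} boosts it. Section~\ref{sec:recover} recovers the map and
proves the main theorem.

\section{Flows and a sparse spanner graph}
\label{sec:flows}

We assume $0<\eps\le1$ and $\mu\ne0$, so $n\ge2$. Hidden constants depend only on $d$, and $\lg$ is
the binary logarithm. The indicator vector of a point $x$ is $\one_x$.

An \EMPH{arc} is an ordered pair of points of $\R^d$. A \EMPH{flow} $f$ assigns real numbers to
arcs, with finitely many non-zero values; their number is the \EMPH{size} of $f$. The flow with value
$1$ on $(x,y)$ and $0$ elsewhere is written $[x\to y]$. Define
\[
  \cost(f)=\sum_{x,y}|f(x,y)|\,\|x-y\|
  \qquad\text{and}\qquad
  \partial f=\sum_{x,y}f(x,y)(\one_x-\one_y).
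\]
We say $f$ \EMPH{routes} $\partial f$. Cost is a seminorm, so the cost of an average of flows is at
most their average cost.

We quote the following consequence of the well-separated pair decomposition.

\begin{lemma}[Callahan and Kosaraju~\cite{CK93,CK95}; see also {\cite[Chapter~9]{NS}}]
\label{lem:spanner}
In $O(n\log n+n\eps^{-d})$ time, one can deterministically construct a simple graph $G$ on $P$ with
$O(n\eps^{-d})$ edges in which any two points $p,q$ are joined by a path of Euclidean length at most
$(1+\eps)\|p-q\|$.
\end{lemma}

Let $A$ consist of both orientations of each edge of $G$, and let $m=|A|\le n^2$. Let $T$ be a
minimum spanning tree of $G$, rooted arbitrarily. No edge on the path of $T$ from $p$ to $q$ is
longer than the longest edge on a shortest path of $G$ from $p$ to $q$. Hence
\begin{equation}\label{eq:tree}
  \text{the path in $T$ between $p$ and $q$ has length at most $2n\|p-q\|$.}
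\end{equation}

\section{Routing with collapsed gaps}
\label{sec:routing}

In this section, we construct a linear map $R$ that routes any supplies at $O(\log n)$ times their
optimal cost. Such a map is called an \EMPH{oblivious routing}.

\subsection{Rounding at one scale}

Let $X\subset\R$ be the set of all coordinates of all points of $P$, and let $N=|X|$, so
$2\le N\le dn$. A \EMPH{gap} is the interval between two consecutive members of $X$. At
\EMPH{scale} $s>0$, a gap of length $\gamma$ has \EMPH{width}
\[
  \begin{cases}
    0 & \text{if } \gamma\le s/N,\\
    \min\{\gamma/s,\,2\} & \text{otherwise.}
  \end{cases}
\]
For $x\in X$, let $h_s(x)$ be the total width of the gaps to the left of $x$. Let $\theta$ be uniform
in $[0,1)$; this one shift serves for all scales and all coordinates. We \EMPH{round} $x$ to
\[
  r_s(x)=\min\bigl\{y\in X \;:\; h_s(y)>\lfloor h_s(x)+\theta\rfloor-1\bigr\},
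\]
and we round a point $p\in P$ to $r_s(p)\in X^d$ by rounding each coordinate. The algorithm never
samples $\theta$. It computes expectations over $\theta$ exactly.

\begin{lemma}\label{lem:round}
Let $p,q\in P$ and $s>0$.
\begin{enumerate}
\item[(a)] For every $\theta$, we have $\|p-r_s(p)\|\le3\sqrt d\,s$.
\item[(b)] $\Pr[r_s(p)\ne r_s(q)]\le\sqrt d\,\|p-q\|/s$.
\item[(c)] If $s\ge N\|p-q\|$, then $r_s(p)=r_s(q)$ for every $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x\in X$, $k=\lfloor h_s(x)+\theta\rfloor$, and $y=r_s(x)$. Since $k-1<h_s(x)<k+1$, we have
$y\le x$ and $h_s(x)-h_s(y)<2$. So no gap between $y$ and $x$ has width $2$. Those of positive width
therefore have total length less than $2s$. Those of width $0$ have total length at most
$N\cdot s/N$. Thus each coordinate moves by less than $3s$.

(b) Every width is at most the gap's length divided by $s$, so $|h_s(x)-h_s(y)|\le|x-y|/s$. Also,
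$\lfloor a+\theta\rfloor\ne\lfloor b+\theta\rfloor$ has probability at most $|a-b|$. A union bound
over the coordinates gives probability at most $\|p-q\|_1/s\le\sqrt d\,\|p-q\|/s$.

(c) Every gap between corresponding coordinates of $p$ and $q$ has width $0$, so $h_s$ takes the
same value on both.
\end{proof}

\subsection{Walking through the scales}

We choose scales $s_0<s_1<\dots<s_L$ by doubling, but we skip ranges in which no width changes. Let
$s_0$ be half the length of the shortest gap. If all widths are $0$ at scale $s_j$, stop and set
$L=j$. Otherwise, let $\gamma_j$ be the length of the shortest gap of positive width, and set
\[
  s_{j+1}=\max\{2s_j,\ \gamma_j/2\}.
\]
Call a gap of length $\gamma$ \EMPH{active} in step $j$ if $s_j/N<\gamma\le2s_{j+1}$. Only active
gaps change width between $s_j$ and $s_{j+1}$. Scales at least double, so each gap is active in
$O(\log n)$ steps. Every step has an active gap, namely one of length $\gamma_j$. Hence
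$L=O(n\log n)$.

Abbreviate $r_{s_j}$ to $r_j$. At scale $s_0$ all widths are $2$, so $r_0(p)=p$. At scale $s_L$ all
widths are $0$, so $r_L(p)$ is the fixed point $o=(\min X,\dots,\min X)$. Thus
$r_0(p),r_1(p),\dots,r_L(p)$ is a walk from $p$ to $o$. Its hops satisfy
\begin{equation}\label{eq:hop}
  \|r_j(p)-r_{j+1}(p)\|\le9\sqrt d\,s_j.
\end{equation}
If $s_{j+1}=2s_j$, this follows from Lemma~\ref{lem:round}(a). Otherwise $s_{j+1}=\gamma_j/2$. Then
at both scales the gaps shorter than $\gamma_j$ have width $0$ and the rest have width $2$, so
$r_j=r_{j+1}$.

Averaging the walk over $\theta$ gives the flows
\[
  F_j(p)=\E\,[r_j(p)\to r_{j+1}(p)]
  \qquad\text{and}\qquad
  F(p)=\sum_{j=0}^{L-1}F_j(p).
\]
The flow $F(p)$ routes $\one_p-\one_o$.

\begin{lemma}\label{lem:stretch}
For all $p,q\in P$, we have $\cost(F(p)-F(q))\le36d\,(\lceil\lg N\rceil+1)\,\|p-q\|$. Moreover,
$F_j(p)=F_j(q)$ whenever $s_j\ge N\|p-q\|$.
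\end{lemma}
\begin{proof}
Let $\ell=\|p-q\|$. The second claim is Lemma~\ref{lem:round}(c), applied to $s_j$ and $s_{j+1}$.
By~\eqref{eq:hop}, $\cost(F_j(p)-F_j(q))$ is at most $18\sqrt d\,s_j$ times the probability that the
$j$th hops of $p$ and $q$ differ. The indices with $s_j<\ell$ therefore contribute at most
$36\sqrt d\,\ell$ in total. There are at most $\lceil\lg N\rceil$ indices with $\ell\le s_j<N\ell$.
For each of them the probability is at most $2\sqrt d\,\ell/s_j$ by Lemma~\ref{lem:round}(b), so
each contributes at most $36d\,\ell$.
\end{proof}

\subsection{Storing the routing on a tree}

The flows $F(p)$ may be too large to store, so we store only approximations of their differences
across the edges of $T$. Let $u$ be a vertex of $T$ with parent $v$. Let $i$ be the number of indices
$j<L$ with $s_j<\|u-v\|/n$. In the walks of $u$ and $v$, replace the first $i$ hops by a single
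direct hop, and let $C_u$ be the difference of the two averaged walks:
\[
  C_u=\E\,[u\to r_i(u)]-\E\,[v\to r_i(v)]+\sum_{j=i}^{L-1}\bigl(F_j(u)-F_j(v)\bigr).
\]
This flow routes $\one_u-\one_v$. By Lemma~\ref{lem:stretch}, the sum may be restricted to the
$O(\log n)$ indices with $\|u-v\|/n\le s_j<N\|u-v\|$. In each walk, the replaced hops have total
length at most $18\sqrt d\,\|u-v\|/n$ by~\eqref{eq:hop}, and the direct hop is no longer than that.
Hence
\begin{equation}\label{eq:error}
  \cost\bigl(C_u-(F(u)-F(v))\bigr)\le72\sqrt d\,\|u-v\|/n.
\end{equation}
For $b\in\R^P$, let $b(T_u)$ be the sum of $b$ over the subtree rooted at $u$. We define
\[
  Rb=\sum_{u\ne\text{root}}b(T_u)\,C_u
  \qquad\text{and}\qquad
  \kappa=36d\,(\lceil\lg N\rceil+5)=O(\log n).
\]

\begin{lemma}\label{lem:routing}
The linear map $R$ has the following properties.
\begin{enumerate}
\item[(a)] If the entries of $b$ sum to zero, then $Rb$ routes $b$.
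\item[(b)] For all $p,q\in P$, we have $\cost(R(\one_p-\one_q))\le\kappa\|p-q\|$. Consequently,
$\cost(R\mu)\le\kappa\cost^*$.
\item[(c)] All flows $Rb$ are supported on one set of $O(n\log n)$ arcs. Given $T$, after
$O(n\log^3n)$ preprocessing time, $R$ and its transpose can be applied in $O(n\log n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\partial Rb=\sum_u b(T_u)(\one_u-\one_{\mathrm{parent}(u)})=b$.

(b) For $b=\one_p-\one_q$, the flow $Rb$ is the signed sum of the flows $C_u$ along the path of $T$
from $p$ to $q$. If each $C_u$ were replaced by $F(u)-F(\mathrm{parent}(u))$, this sum would
telescope to $F(p)-F(q)$. By~\eqref{eq:tree} and~\eqref{eq:error}, the replacements change the cost
by at most $144\sqrt d\,\|p-q\|$. Now apply Lemma~\ref{lem:stretch}. The consequence follows by
writing $\mu=\sum_{p,q}\tau^*(p,q)(\one_p-\one_q)$ for an optimal map $\tau^*$.

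(c) As a function of $\theta$, each $r_j(x)$ has at most two constant pieces, which meet where
$h_{s_j}(x)+\theta$ is an integer. So each averaged hop has size at most $2d+1$, and each $C_u$ has
size $O(\log n)$. To write down all the $C_u$, it suffices to know these pieces for $O(n\log n)$
pairs $(j,x)$.

Sort the gaps by length, and use binary search in this list to generate the scales and the active
gaps of each step. Find the required pairs $(j,x)$ by binary search among the scales, and group them
by $j$. Now sweep over $j$, keeping the current widths in left-to-right order in an array that
supports updates and prefix sums in $O(\log n)$ time. Only active gaps are updated, so there are
$O(n\log n)$ updates. For a pair $(j,x)$, the value $h_{s_j}(x)$ is a prefix sum. It lies in
$[0,2N]$, so we can find its floor by binary search. Each value of $r_j(x)$ takes one more binary
search over prefix sums. This is $O(\log^2n)$ time per pair. Finally, sort all arcs that occur, so
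that equal arcs share one index.

The map $R$ computes subtree sums and then applies the matrix with columns $C_u$, which has
$O(n\log n)$ non-zero entries. Its transpose applies the transposed matrix and then computes sums
along paths to the root. Both take $O(n\log n)$ time.
\end{proof}

\section{Boosting to a nearly optimal flow}
\label{sec:boost}

Let $M=m+n\log n$. Given a guess $g$ for the optimal cost, we look for a flow of cost $g$ on the
spanner that leaves over only supplies that $R$ can route cheaply.

\begin{lemma}\label{lem:test}
Let $g\ge\cost(R\mu)/\kappa$ and $0<\delta\le g$. In $O(M(g/\delta)^2\log^3n)$ time, we can either
find a flow of size $O(M)$ and cost at most $g+\delta$ that routes $\mu$, or correctly report that
$g<(1+\eps)\cost^*$.
\end{lemma}
\begin{proof}
For a probability distribution $x$ on $A$, let $f_x$ be the flow with
$f_x(u,v)=g\,x_{uv}/\|u-v\|$. It has cost $g$. Set $\alpha=\delta/g$ and $\eta=\alpha/(8\kappa^2)$.
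Give each arc $e\in A$ the weight $w_e=1$, write $W=\sum_ew_e$ for the current total, and repeat the
following round.
\begin{enumerate}
\item Let $x=w/W$ and $b=\mu-\partial f_x$. If $\cost(Rb)\le\delta$, return $f_x+Rb$.
\item Let $\sigma(y,z)=\sign\bigl((Rb)(y,z)\bigr)\,\|y-z\|$ for each arc $(y,z)$ used by $R$, and
let $\phi=R^{\mathsf T}\sigma\in\R^P$.
\item Multiply each weight $w_{uv}$ by $1+\eta\lambda_{uv}$, where
\[
  \lambda_{uv}=\frac{\phi(u)-\phi(v)}{\|u-v\|}-\frac{\langle\phi,\mu\rangle}{g}.
\]
\end{enumerate}
A round takes $O(M)$ time, and any returned flow is as required. By the choice of $\sigma$, we have
$\langle\phi,b\rangle=\cost(Rb)$, and $|\langle\phi,b'\rangle|\le\cost(Rb')$ for every $b'$.
Lemma~\ref{lem:routing}(b) and the lower bound on $g$ then give $|\lambda_e|\le2\kappa$, so
$|\eta\lambda_e|\le1/4$. For every distribution $x'$ on $A$,
\begin{equation}\label{eq:gain}
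  \sum_{e}x'_e\lambda_e=\langle\phi,\ \partial f_{x'}-\mu\rangle/g.
\end{equation}
For $x'=x$, the right side is $-\cost(Rb)/g<-\alpha$. So $W\le m(1-\eta\alpha)^t$ after $t$ complete
rounds.

Suppose $g\ge(1+\eps)\cost^*$. Sending an optimal map along shortest paths of $G$ gives a
non-negative flow on $A$ that routes $\mu$ at cost at most $g$. Add equal amounts on two opposite
arcs until the cost is exactly $g$. The result is $f_{x^*}$ for some distribution $x^*$, and
$\sum_ex^*_e\lambda_e=0$ in every round by~\eqref{eq:gain}. Since $\ln(1+a)\ge a-a^2$ for
$|a|\le1/2$, after $t$ complete rounds we have
\[
  -t\eta\alpha/2=-t(2\kappa\eta)^2\;\le\;\sum_ex^*_e\ln w_e\;\le\;\ln W\;\le\;\ln m-t\eta\alpha.
\]
Thus $t\le16\kappa^2\alpha^{-2}\ln m$. If the algorithm completes more than
$16\kappa^2\alpha^{-2}\lceil\lg m\rceil$ rounds, it may therefore stop and report that
$g<(1+\eps)\cost^*$.
\end{proof}

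\begin{lemma}\label{lem:search}
In $O(M(\eps^{-2}+\log\log n)\log^3n)$ time, we can find a flow of size $O(M)$ and cost at most
$(1+\eps)^2\cost^*$ that routes $\mu$.
\end{lemma}
\begin{proof}
We maintain a number $\lo\le(1+\eps)\cost^*$ and a flow of cost at most $\hi$ that routes $\mu$. By
Lemma~\ref{lem:routing}, we may start with the flow $R\mu$, $\hi=\cost(R\mu)>0$, and
$\lo=\hi/\kappa$. While $\hi>(1+\eps)\lo$, apply Lemma~\ref{lem:test} with $\delta=(\hi-\lo)/3$ and
$g=\lo+\delta$. If it returns a flow, keep that flow and set $\hi=g+\delta$. Otherwise set $\lo=g$.
When the loop ends, the flow has the claimed cost.

The ratio $\rho=\lo/(\hi-\lo)$ starts above $1/\kappa$, grows by a factor of at least $3/2$ per call,
and is below $1/\eps$ at every call. Since $g/\delta=1+3\rho$, the sum of $(g/\delta)^2$ over all
calls is $O(\log\kappa+\eps^{-2})$.
\end{proof}

\section{Turning the flow into a transportation map}
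\label{sec:recover}

We first remove all intermediate stops from the flow.

\begin{lemma}\label{lem:shortcut}
Given a flow $f$ of size at most $K$ that routes $\mu$, where $K\ge2$, we can find in $O(K\log^2K)$
time a transportation map of size at most $K$ and cost at most $\cost(f)$.
\end{lemma}
\begin{proof}
Discard loops and reverse the arcs with negative values. We now have a directed multigraph with at
most $K$ arcs, each carrying a positive amount. Call a vertex \EMPH{mixed} if it has both an incoming
and an outgoing arc. To \EMPH{shortcut} at a mixed vertex $v$, pick arcs $(u,v)$ and $(v,w)$, and
let $a$ be the smaller of their amounts. Subtract $a$ from both and delete any arc that becomes
empty. If $u\ne w$, add a new arc $(u,w)$ carrying $a$.

A shortcut preserves $\partial f$ and lowers the degree of $v$. It increases neither the cost nor
the number of arcs. It also makes no new vertex mixed, because $u$ already had an outgoing arc and
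$w$ already had an incoming one.

While there are mixed vertices, choose one of minimum degree and shortcut there until it is no longer
mixed. If $k$ vertices are mixed when it is chosen, its degree is at most $2K/k$. The value of $k$
falls from each choice to the next, so there are at most $\sum_{k\le2K}2K/k=O(K\log K)$ shortcuts.
Each takes $O(\log K)$ time if the mixed vertices are kept in a heap by degree.

At the end no vertex is mixed and the flow still routes $\mu$, so every arc goes from $P^+$ to
$P^-$. Merging parallel arcs gives the map.
\end{proof}

To obtain integrality, we cancel cycles until the support of the map is a forest. The recursion is
easiest to state with bounds on both sides of each arc. A \EMPH{circulation} in a directed multigraph
is an assignment $z$ of real numbers to the arcs with zero net outflow at each vertex.

\begin{lemma}\label{lem:forest}
Consider a directed multigraph with at most $K$ arcs, where $K\ge2$. Suppose each arc $e$ has a real
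cost $c_e$ and a bounded closed interval $I_e$ containing $0$. In $O(K\log K)$ time, we can find a
circulation $z$ with $z_e\in I_e$ for all $e$ and $\langle c,z\rangle\le0$, whose \EMPH{free} arcs,
those with $z_e$ in the interior of $I_e$, contain no undirected cycle.
\end{lemma}
\begin{proof}
Apply the following rules exhaustively, in linear total time.
\begin{itemize}
\item Delete a vertex of degree at most $1$, setting $z_e=0$ on its arc if it has one.
\item Delete a loop $e$, setting $z_e$ to an endpoint of $I_e$ with $c_ez_e\le0$.
\item Suppose a vertex $v$ meets exactly two arcs, neither a loop. Orient them as $(u,v)$ and
$(v,w)$, where reversing an arc negates its cost, interval, and value. Replace them by one arc
$(u,w)$ with the sum of their costs and the intersection of their intervals. Both will inherit its
value.
\end{itemize}
Each rule turns a solution of the smaller instance into a solution of the larger one. For the third
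rule, note that a cycle using one of the two arcs uses both, and that if both are free then so is
their replacement.

Let $k$ be the number of arcs outside a spanning forest; no rule increases this number. If the
reduced graph is empty, we are done. Otherwise all its degrees are at least $3$, so $k\ge2$ and there
are fewer than $3k$ arcs. Set aside $\lfloor k/2\rfloor$ arcs outside a spanning forest, and recurse
on the rest to get $z'$. Then recurse on the free arcs of $z'$ together with the arcs set aside,
using the intervals $I_e-z'_e$, to get $z''$. Here $z'$ and $z''$ are zero on arcs omitted from their
calls. Return $z'+z''$. Its free arcs are those of the second call, so it is a solution.

The first call has $\lceil k/2\rceil$ arcs outside a spanning forest. The second has at most
$\lfloor k/2\rfloor$, because the free arcs of $z'$ form a forest. Preparing and reducing both
instances takes $O(k)$ time. The total time is therefore $O(K\log K)$.
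\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
Fix $d$. Given $n$ points $P\subset\R^d$, supplies $\mu:P\to\R$ summing to zero, and $0<\eps\le1$,
a transportation map of cost at most $(1+\eps)\cost^*$ can be computed deterministically in time
\[
  O\bigl(n\,(\eps^{-d}+\log n)(\eps^{-2}+\log\log n)\log^3 n\bigr),
\]
and in particular in time $O(n\eps^{-(d+2)}\log^5n\log\log n)$. If all supplies are integers, then
so are all values of the map.
\end{theorem}
\begin{proof}
Run the constructions above with $\eps/3$ in place of $\eps$, noting that $(1+\eps/3)^2\le1+\eps$.
Build $G$, $T$, and $R$, find the flow of Lemma~\ref{lem:search}, and convert it by
Lemma~\ref{lem:shortcut} into a map $\tau$ of size $O(M)$ and cost at most $(1+\eps)\cost^*$.

Apply Lemma~\ref{lem:forest} to the support of $\tau$, with $c_e$ the length of $e$ and
$I_e=[-\tau(e),\|\mu\|_1]$. Then $\tau+z$ is a transportation map of no greater cost, and we return
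it. Its values are at most $\|\mu\|_1/2$, so no $z_e$ is at the upper endpoint of its interval. The
support of $\tau+z$ thus consists of the free arcs, and it is a forest. The value on an arc of this
forest is, up to sign, the total supply of one of the two trees created by deleting that arc. It is
an integer if the supplies are.

We have $M=O(n(\eps^{-d}+\log n))$ and $\log M=O(\log n)$. Building $G$, $T$, and $R$ takes
$O(M\log^2n)$ time, as do Lemmas~\ref{lem:shortcut} and~\ref{lem:forest}. The running time is
therefore dominated by that of Lemma~\ref{lem:search}.
\end{proof}

\end{document}
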